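\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{condition}[proposition]{Condition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ilim}{\operatorname{lim}'}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Irreversible Langevin samplers with a random drift matrix attain the graph variance in high dimension}
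\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreversible drift tangent to the level sets of the potential $U$ lowers the asymptotic variance of a Langevin sampler. Rey-Bellet and Spiliopoulos identified the limiting variance for large drifts with that of a diffusion on a graph, provided that the drift is uniquely ergodic on the level sets or is accompanied by an artificial noise. Beyond dimension two this leaves out the drift used in practice, $\delta S\nabla U$ with $S$ a constant antisymmetric matrix. We prove that the graph formula holds for this drift in the limit of high dimension. The matrix is drawn once, independently of $U$, from an explicit ensemble close to the matrix Cauchy law. The result covers every potential with dimension-free smoothness and Poincar\'e bounds whose gradient is not close to an affine map. The strength needed for a given accuracy does not depend on the dimension. Thus one random constant matrix is asymptotically optimal among all incompressible drifts tangent to the level sets. The conclusion can fail for Gaussian targets. We also show that, on average over the coordinates, the sampler behaves as the reversible one run $1+\delta$ times faster.
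\end{abstract}

\maketitle

\section{Introduction}

Many problems in statistics and in physics come down to computing the mean of an observable $f$ under a Gibbs measure $\pi(dx)\propto e^{-U(x)}dx$ on $\R^d$, with $d$ large. The usual estimator is the time average $t^{-1}\int_0^tf(X_s)ds$ along a Markov process that preserves $\pi$. Its error over long times is described by the asymptotic variance
\[
\sigma_f^2=\lim_{t\to\infty}t\operatorname{Var}\Big(\frac1t\int_0^tf(X_s)ds\Big).
\]
A large family of such processes is given by
\[
dX_t=\big[-\nabla U(X_t)+\delta\,\mathcal C(X_t)\big]dt+\sqrt2\,dW_t,\qquad \dv\mathcal C=0,\quad \mathcal C\cdot\nabla U=0 .
\]
The reversible member, $\delta=0$, is the worst one for the spectral gap \cite{HHS}, for the large deviations rate and for the asymptotic variance \cite{RS1}.

The variance decreases with $\delta$, and there are two descriptions of its limit. In \cite{HNW,DLP} it is written as a projection on the first integrals of $\mathcal C$. This formula is general, but it can be evaluated only if all first integrals are known. In \cite{RS2}, Rey-Bellet and Spiliopoulos use the averaging principle of \cite{FW} to express the limit as the asymptotic variance of a one-dimensional diffusion on the graph of level sets of $U$. This value is explicit, and no drift of the family can do better. For $d>2$, however, they must assume that $\mathcal C$ is uniquely ergodic on each component of each level set, or else add a fast artificial noise.

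The drift that can be implemented for every target is $\mathcal C=-S\nabla U$, with $S$ constant and antisymmetric. For invertible $S$ it is a Hamiltonian vector field. The levels near a nondegenerate minimum then carry periodic orbits \cite{We}, so the assumption of \cite{RS2} fails for $d>2$. A generic Hamiltonian flow is not even ergodic \cite{MM}. For this drift, the validity of the graph formula is therefore a form of the ergodic hypothesis. Precise results on its performance in dimension $d>2$ mostly concern Gaussian targets \cite{LNP,DLP}; see \cite{ZMSZ} for a recent account.

Our aim is to prove the graph formula for constant matrices in high dimension, with no ergodicity assumption and no added noise. We draw $S$ from a rotation invariant ensemble whose spectral law is close to the Cauchy distribution. We show that for all well-conditioned, genuinely non-Gaussian targets, and all Lipschitz or bounded observables, the variance comes within any prescribed distance of the graph variance. The norm of $\delta S$ required for this is independent of $d$. Neither convexity nor a product structure is assumed.

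The proof has two parts. First we show that the force $\delta S\nabla U$ acts on a typical coordinate as friction plus white noise. This alone says nothing about conserved quantities, which live on the scale of the fluctuations. In the second part we differentiate the variance twice with respect to $S$. The resulting identity forces the gradient of the relevant first integral to lie in the span of the forces $\nabla U(X_t)$ along the trajectory. For nonlinear $\nabla U$, the only such vectors compatible with being a gradient are the multiples of $\nabla U(X_0)$.

Several ingredients have predecessors. That Cauchy disorder averages to a constant damping is Lloyd's observation for linear problems \cite{Ll}, and the derivation of Langevin dynamics from a Hamiltonian bath goes back to \cite{FKM}. Mean-field limits of disordered Langevin dynamics were proved in \cite{BG}, and recently in \cite{FMWW} for the orthogonally invariant Sherrington--Kirkpatrick model. In the physics literature they have been applied to antisymmetric drifts \cite{GvW,GBSvW}. Lemma \ref{L:corr} adapts the method of \cite{PV}. Lemma \ref{L:golden} is in the spirit of Poincar\'e's argument against first integrals and of the Fermi golden rule \cite{JP}. We know of no earlier result that identifies the large-drift variance of $S\nabla U$ for a general class of non-Gaussian targets in dimension above two.

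Section \ref{S:main} contains the assumptions and the results. The limit of the trajectories is treated in Section \ref{S:avg} and the limit of the variance in Section \ref{S:var}. Two examples are worked out in Section \ref{S:ex}.

\section{Statement of the problem and main results}\label{S:main}

We absorb the temperature in $U$, write $F=\nabla U$, and study the stationary solution of
\begin{equation}\label{E:sampler}
dX_t=-(I+\delta S)F(X_t)\,dt+\sqrt2\,dW_t,\qquad S^T=-S .
\end{equation}
A constant $L\ge1$ is fixed throughout.

\begin{condition}\label{C:reg}
The potential $U$ is of class $C^3$ on $\R^d$, and
\begin{enumerate}
\item $\|\nabla^2U(x)\|_\op\le L$ and $\|\nabla^2U(x)-\nabla^2U(x')\|_\HS\le L|x-x'|$ for all $x,x'$;
\item $\operatorname{Var}_\pi(g)\le L\int|\nabla g|^2d\pi$ for all $g\in H^1(\pi)$.
\end{enumerate}
\end{condition}

\begin{condition}\label{C:nonlin}
For every matrix $A$ and vector $b$ one has $\int|F(x)-Ax-b|^2\pi(dx)\ge d/L$.
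\end{condition}

The minimum of the last integral is the deficit in the Cram\'er--Rao inequality, which vanishes exactly for Gaussian measures.

Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2$. Let $\nabla^*v=F\cdot v-\dv v$ be the adjoint of $\nabla$ in $L^2(\pi)$, and put $\cL_0=-\nabla^*\nabla$ and $P_t=e^{t\cL_0}$. Since constants do not affect the variance, we take $\pi(f)=0$. The asymptotic variance of \eqref{E:sampler} is
\begin{equation}\label{E:poisson}
\sigma_f^2(\delta S)=2\la f,\Phi\ra=2\|\nabla\Phi\|^2,\qquad\text{where}\quad \nabla^*(I-\delta S)\nabla\Phi=f .
\end{equation}
The operator $(-\cL_0)^{-1}\nabla^*S\nabla$ is skew-adjoint for the Dirichlet norm. If $m$ is its spectral measure at $\Phi_0=(-\cL_0)^{-1}f$, then, as in \cite{HNW,DLP},
\begin{equation}\label{E:spectral}
\sigma_f^2(\delta S)=2\int\frac{m(dk)}{1+\delta^2k^2}.
\end{equation}

Let $\mathcal H_\Gamma$ be the closure in $H^1(\pi)$ of the locally Lipschitz functions that are constant on each connected component of each level set of $U$. The diffusion on the graph $\Gamma$ of these components corresponds to the Dirichlet form $\|\nabla g\|^2$ restricted to $\mathcal H_\Gamma$; see \cite{BvR}. We take this as its definition. The graph variance of \cite{RS2} is then
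\[
\sigma^2_{f,\Gamma}=2\sup_{g\in\mathcal H_\Gamma}\big\{2\la f,g\ra-\|\nabla g\|^2\big\}.
\]
Let $\sigma^2_{f,U}$ be the same expression with $g$ restricted to Lipschitz functions of $U$. If $g$ is a first integral of the drift, then $\la f,g\ra=\la\nabla\Phi,\nabla g\ra$, and so
\begin{equation}\label{E:pyth}
2\la f,g\ra-\|\nabla g\|^2=\|\nabla\Phi\|^2-\|\nabla(\Phi-g)\|^2 .
\end{equation}
Hence $\sigma^2_{f,U}\le\sigma^2_{f,\Gamma}\le\sigma^2_f(\delta S)$ for all $S$ and $\delta$. The same lower bound holds for every smooth drift with $\dv\mathcal C=\mathcal C\cdot\nabla U=0$.

For $0<\gamma\le1$ we draw $S$ from the probability density
\begin{equation}\label{E:ensemble}
p(S)\propto\det(I+S)^{-(1+\gamma)d}
\end{equation}
on real antisymmetric $d\times d$ matrices. These laws go back to Hua \cite{Hua}. With exponent $d-1$ one would get the Cayley transform of a uniformly distributed rotation. For fixed $\gamma>0$ the norm of $S$ stays bounded as $d\to\infty$, with probability tending to one (Lemma \ref{L:ens}). Here is our main result.

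\begin{theorem}\label{T:main}
For every $L\ge1$ and $\eta>0$ there are $\delta_0,\gamma_0>0$ such that for each $\gamma\in(0,\gamma_0]$ there is $d_0$ with the following property. Let $d\ge d_0$, let $U$ satisfy Conditions \ref{C:reg} and \ref{C:nonlin}, and let $f$ be $1$-Lipschitz or bounded by $1$. Then for all $\delta\ge\delta_0$,
\[
\sigma^2_{f,U}\le\sigma^2_{f,\Gamma}\le\E\,\sigma_f^2(\delta S)\le\sigma^2_{f,U}+\eta .
\]
\end{theorem}

The lower bound holds for each $S$. Therefore $\sigma_f^2(\delta S)$ is within $\sqrt\eta$ of the graph variance, for all $\delta\ge\delta_0$, with probability at least $1-\sqrt\eta$. Letting $\delta\to\infty$ shows that the projection formula of \cite{HNW} and the graph formula of \cite{RS2} agree asymptotically for these Hamiltonian drifts. We also obtain the averaging principle in resolvent form.

\begin{corollary}\label{C:res}
Fix $z>0$ and let $|f|\le1$. Let $\cL_{\delta S}$ be the generator of \eqref{E:sampler}. Let $u\in\mathcal H_\Gamma$ be the resolvent of the graph diffusion applied to $f$, that is, $z\la u,g\ra+\la\nabla u,\nabla g\ra=\la f,g\ra$ for all $g\in\mathcal H_\Gamma$. In the setting of Theorem \ref{T:main},
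\[
\E\big\|(z-\cL_{\delta S})^{-1}f-u\big\|^2\le8L\eta .
\]
\end{corollary}

The next theorem describes the sampler at a finite drift strength. It does not use Condition \ref{C:nonlin}. From now on, $o(1)$ denotes a quantity that tends to zero when first $d\to\infty$ and then $\gamma\to0$, with $\delta$ fixed. The convergence is uniform over the potentials satisfying Condition \ref{C:reg}, and over bounded time intervals.

\begin{theorem}\label{T:lloyd}
Assume Condition \ref{C:reg} and fix $\delta,T>0$. The process \eqref{E:sampler}, with $S$ drawn from \eqref{E:ensemble}, can be coupled with a stationary reversible Langevin process $X^0$ so that $X^0_0=X_0$ and
\[
\sup_{t\le T}\frac1d\,\E\big|X_t-X^0_{(1+\delta)t}\big|^2=o(1).
\]
Consequently, uniformly over $1$-Lipschitz maps $(f_1,\dots,f_d):\R^d\to\R^d$,
\[
\frac1d\sum_{i=1}^d\E\,\sigma^2_{f_i}(\delta S)=\frac1{1+\delta}\cdot\frac1d\sum_{i=1}^d\sigma^2_{f_i}(0)+o(1).
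\]
\end{theorem}

\begin{remark}
The proof of Theorem \ref{T:main} uses compactness and gives no values for $\delta_0,\gamma_0,d_0$. It does not cover matrices with independent Gaussian entries, or targets whose spectral gap vanishes as $d$ grows. As in \cite{RS2}, all statements concern continuous time and ignore the cost of discretization.
\end{remark}

\section{The averaging problem}\label{S:avg}

We put $\epsilon=1/\delta$ and $\alpha=1+\epsilon$, and rescale time. In the rest of the paper $X_t$, $t\in\R$, is the stationary solution of
\begin{equation}\label{E:rescaled}
dX_t=-(\epsilon+S)F_t\,dt+\sqrt{2\epsilon}\,dW_t,\qquad F_t=F(X_t).
\end{equation}
Its generator is $\cL=-\nabla^*(\epsilon-S)\nabla$. On centered functions $e^{t\cL}$ has norm at most $e^{-\epsilon t/L}$. Reversing time replaces $S$ by $-S$, which has the same law.

We write $(u,v)=u\cdot v/d$ and $\tr=\Tr/d$. For random vectors we set $\la u,v\ra_*=\E(u,v)$, and for random matrices $\la A,B\ra_*=\E\tr(A^TB)$. The corresponding norms are denoted by $\|\cdot\|_*$. Jacobians have entries $(\nabla v)_{ij}=\partial_jv_i$, and $P_t$ acts entrywise.

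We may assume that $\pi$ is centered. From $\pi(Fx^T)=I$, $\pi(FF^T)=\pi(\nabla^2U)$ and Condition \ref{C:reg}, the covariance matrices of $x$ and of $F$ lie between $1/L$ and $L$. Moreover $-\cL_0x=F$. We shall use the following standard consequences of Condition \ref{C:reg}; see \cite{BGL}. Lipschitz functions have dimension-free exponential tails under $\pi$, and
\begin{gather}
\|\nabla^*v\|^2\le\|\nabla v\|^2+L\|v\|^2,\qquad \|\nabla^2g\|^2\le\|\cL_0g\|^2+L\|\nabla g\|^2,\label{E:bochner}\\
|\nabla P_tg|^2\le C(1+t^{-1})P_t(g^2),\qquad |\nabla P_tg|\le e^{Lt}P_t|\nabla g| .\label{E:smooth}
\end{gather}
The variational equation of the reversible process also shows that $\nabla P_tx$ and $H_t:=\nabla P_tF$ are bounded in operator norm and Lipschitz in Hilbert--Schmidt norm. The constants depend only on $L$ and $t$, and the same is true after applying $P_s$.

We begin with the spectrum of $S$.

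\begin{lemma}\label{L:ens}
Fix $\gamma$. There is $M$ such that $\|S\|_\op\le M$ with probability tending to one. The spectral distribution of $S$ converges in probability to a symmetric law $\mu$ on $[-iM,iM]$. For $\re Z>0$ put $\fg(Z)=\int(Z+s)^{-1}\mu(ds)$ and $\fh=1/\fg-Z$. Then
\begin{equation}\label{E:h}
|\fh|<1,\qquad \re\fh>0,\qquad |\fh|\le|\fg|/\gamma,\qquad |1-\fh(Z)|\le2\gamma(1+|Z|).
\end{equation}
In particular $\mu$ tends to the standard Cauchy law on $i\R$ as $\gamma\to0$.
\end{lemma}

\begin{proof}
Let $\pm i\lambda_j$, $j\le d/2$, be the nonzero eigenvalues. By Weyl's formula, the variables $y_j=\lambda_j^2/(1+\lambda_j^2)$ have a density proportional to $\prod_{i<j}(y_i-y_j)^2\prod_jy_j^{\mp1/2}(1-y_j)^{\gamma d+1/2}$, the sign depending on the parity of $d$. Every polynomial $q$ of degree at most $d$ satisfies $\sup_{[0,1]}q^2\le C^d\int_{1/4}^{1/2}q^2$. Conditioning on the other variables, we get $\mathbb P(y_1>1-t)\le C^d(2t)^{\gamma d}$ for $t<1/2$. This gives $M$.

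For real $Z>1$ let $v(S)=(Z-S)^{-1}-(Z+S)^{-1}$, viewed as a vector field on antisymmetric matrices. Put $D=\dv(pv)/p$ and $\fg_d(Z)=\tr(Z+S)^{-1}$. A direct computation gives
\[
\frac D{d^2}=\fg_d(Z)^2-2(1+\gamma)\frac{Z\fg_d(Z)-\fg_d(1)}{Z^2-1}-\frac1d\tr(Z^2-S^2)^{-1}.
\]
Integration by parts gives $\E D^2=-\E\,\partial_vD=O(d^2)$, so the right side tends to zero in probability. For any limit point of the spectral distribution, letting $Z\to\infty$ identifies $\fg(1)$, and we find
\[
(Z^2-1)\fg^2-2(1+\gamma)Z\fg+1+2\gamma=0 .
\]
Only one solution satisfies $Z\fg\to1$ at infinity, and this proves the convergence.

The equation can be rewritten as $\fg(1-\fh^2)=2\gamma\fh$. Hence $1/\fh-\fh=2\gamma/\fg$ has positive real part, which excludes $|\fh|=1$. Since $\fh\to0$ at infinity, $|\fh|<1$ everywhere, and then $\re\fh>0$. The last two bounds follow from the same equation and $|1+\fh|\ge1$.
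\end{proof}

From now on we condition on a spectral event, of probability tending to one, on which $\|S\|_\op\le M$ and the spectral distribution tends uniformly to $\mu$. In this section we also condition on the conjugacy class. Thus $S=O\Lambda O^T$ with $O$ uniform in $SO(d)$, and all estimates will be uniform in $\Lambda$.

Fix $\gamma$, $\epsilon$ and an arbitrary sequence $(U_d,\Lambda_d)$. By Gronwall's lemma, $X_t$ is a Lipschitz function of $X_0$, and of $W$ in the Cameron--Martin norm. Its derivative in $O$ has norm at most $C\int_0^t|F_s|ds$. The Poincar\'e constant of $SO(d)$ is $O(1/d)$. Therefore, for smooth $\varphi$,
\begin{equation}\label{E:conc}
\operatorname{Var}\big(F_s,\varphi(S)F_t\big)=O(1/d).
\end{equation}
The same bound holds for inner products involving $W_t$ or $X_t$.

Along a subsequence, the limits $r_\varphi(t)=\lim\la F_0,\varphi(S)F_t\ra_*$ exist for all $t$ and all continuous $\varphi$. Let $c_\varphi(z)$, $\re z>0$, be their Laplace transforms, and write $c=c_1$. Since $r_1$ is positive definite and $r_1(0)\ge1/L$, we have $\re c>0$. Put
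\[
Z(z)=\frac{1-c_S(z)}{c(z)},\qquad \hat F(z)=\int_0^\infty e^{-zt}F_t\,dt,\qquad \hat W(z)=\int_0^\infty e^{-zt}dW_t .
\]
In the next lemma, and in \eqref{E:cov}, inner products are bilinear and stand for their limits as $d\to\infty$.

\begin{lemma}\label{L:corr}
We have $\re Z>0$ and $c_\varphi=\int\varphi(s)(Z+s)^{-1}\mu(ds)$. Moreover, with $Z=Z(z)$ and $Z'=Z(z')$,
\begin{equation}\label{E:gram}
\big\la(Z+S)\hat F(z),\varphi(S)\hat F(z')\big\ra_*=\frac{Z+Z'}{z+z'}\,c_\varphi(z'),\qquad
\big\la\hat W(z),\varphi(S)\hat F(z')\big\ra_*=\frac{\sqrt{2\epsilon}}{z+z'}\,c_\varphi(z').
\end{equation}
\end{lemma}

\begin{proof}
Take $z$ real and let $R=(z-\cL)^{-1}$, $J=\nabla RF$ and $J'=(\nabla R^*F)^T$. Both $\|J\|_*$ and $\|J'\|_*$ are bounded. For a polynomial $\psi$ we have
\[
\tr(\psi(S)J)=(F,\psi(S)RF)-d^{-1}\nabla^*(\psi(S)RF).
\]
By \eqref{E:conc} and \eqref{E:bochner} this converges to $c_\psi(z)$ in $L^2$. By time reversal, so does $\tr(\psi(S)J')$.

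The derivative of $R$ with respect to $S$ in the direction $A$ is $R\nabla^*A\nabla R$. Hence that of $\pi(J)$ is $-\pi(JAJ')$. Let $E_{ij}=e_ie_j^T-e_je_i^T$. Rotation invariance, applied to $\varphi(S)\pi(J)$ with $\varphi$ a polynomial, gives
\[
\E\Big\{[E_{ij},\varphi(S)]J-\varphi(S)J[E_{ij},S]J'\Big\}=0 .
\]
Sum the $(i,j)$ entries, using $\sum_{i,j}(AE_{ij}B)_{ij}=\Tr A\Tr B-\Tr(AB^T)$, and divide by $d^2$. In the limit we get $c_\varphi-\mu(\varphi)c-c_\varphi c_S+c_{S\varphi}c=0$, that is,
\begin{equation}\label{E:sub}
c_{(Z+S)\varphi}(z)=\mu(\varphi).
\end{equation}
This extends to complex $z$ and continuous $\varphi$.

Write $\tilde\psi(s)=\psi(-s)$. By stationarity,
\begin{equation}\label{E:stat}
\big\la\psi(S)\hat F(z),\varphi(S)\hat F(z')\big\ra_*=\frac{c_{\tilde\psi\varphi}(z')+c_{\psi\tilde\varphi}(z)}{z+z'} .
\end{equation}
Together with \eqref{E:sub}, this gives the first identity in \eqref{E:gram}. In the martingale representation of $\varphi(S)F_t$, the integrand at time $s$ is $\sqrt{2\epsilon}\,\varphi(S)\nabla e^{(t-s)\cL}F(X_s)$. Its mean normalized trace tends to $\sqrt{2\epsilon}\,r_\varphi(t-s)$, and this gives the second identity.

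By \eqref{E:gram} and \eqref{E:sub}, the vector $(Z+S)\hat F(z)$ has squared Hermitian norm $\re Z/\re z$ and is not orthogonal to $\hat W$. So $\re Z>0$, and \eqref{E:sub} yields the formula for $c_\varphi$.
\end{proof}

In particular $c=\fg(Z)$. We need three centered functions of $S$: the matrix $S$ itself, $\varphi_w=(w-S)^{-1}-\fg(w)$ with $w\ge1$, and the transpose $\tilde\varphi_w$. For these, $p_\varphi=c_\varphi/c$ is given by
\begin{equation}\label{E:p}
p_S=\fh(Z),\qquad p_{\varphi_w}=\fg(w)\frac{\fh(Z)+\fh(w)}{Z+w},\qquad p_{\tilde\varphi_w}=\fg(w)\frac{\fh(Z)-\fh(w)}{Z-w}.
\end{equation}
By \eqref{E:h} and Schwarz's lemma, each is bounded by a multiple of $|c|$. For the last two the multiple is independent of $\gamma$. Since $r_1\in L^2$, each $p_\varphi$ is the Laplace transform of a kernel $K_\varphi\in L^2(0,\infty)$. With convolutions taken over $[0,t]$, define
\begin{gather*}
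\eta^\varphi_t=\varphi(S)F_t-(K_\varphi*F)_t,\qquad \zeta^\varphi=\varphi(S)^TF_0,\\
N_t=\sqrt{2\epsilon}\,W_t-\int_0^t\eta^S_sds,\qquad F^\perp_t=F_t-\int_0^tr_1(t-s)dN_s .
\end{gather*}
Equation \eqref{E:rescaled} then reads
\begin{equation}\label{E:gle}
X_t=X_0-\int_0^t(\epsilon F+K_S*F)_s\,ds+N_t .
\end{equation}

The Laplace transform of $F^\perp$ is $c\,[(Z+S)\hat F-\sqrt{2\epsilon}\,\hat W]$, and that of $\eta^S$ is $(Z+S)\hat F-\hat F/c$. So \eqref{E:gram} and \eqref{E:sub} show that, in the limit, $F^\perp$, $W$ and the family $\{\eta^\varphi,\zeta^\varphi\}$ span three mutually orthogonal spaces. Using also \eqref{E:stat}, we find for $g\in L^2[0,T]$
\begin{equation}\label{E:cov}
\Big\|\int g\,dN\Big\|_*^2=\int g\,Qg\,dt,\qquad \Big\la\zeta^\varphi,\int g\,dN\Big\ra_*=\int gK_\varphi\,dt .
\end{equation}
Here $Q=2\epsilon+\mathcal K+\mathcal K^T$, and $\mathcal K$ is convolution with $K_S$ on $L^2[0,T]$. By \eqref{E:h}, $\mathcal K$ is a contraction and $2\epsilon\le Q\le2\alpha$.

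So far we have computed only covariances. The next lemma will show that $N$ is Gaussian. Let $\cF_t$ be generated by $X_s$, $0\le s\le t$. Note that $S$ is not included.

\begin{lemma}\label{L:iso}
Let $v=\varphi(S)F_t$, where $0\le t\le T$ and $\varphi$ is one of the three functions above.
\begin{enumerate}
\item As $d\to\infty$, $\E[v|\cF_T]$ is approximated arbitrarily well in $\|\cdot\|_*$ by linear combinations of $F_s$ and $N_s$, $s\le T$, with coefficients independent of $d$.
\item Uniformly over $\cF_T$-measurable matrices $A$ with $\|A\|_\op\le1$,
\[
\limsup_{d\to\infty}\Big\{\big\|A\big(v-\E[v|\cF_T]\big)\big\|_*-4\sqrt L\,\|\varphi(S)\|_\op\|A\|_*\Big\}\le0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition $(t_j)$ of $[0,T]$ that contains $t$ and has small mesh $\tau$. Let $\xi_j$ be independent standard Gaussian vectors, and let $\mathcal G$ be generated by $\cF_T$ and the $\xi_j$. Put
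\[
\tilde F_j=F_{t_j}+\sqrt\tau\,\xi_j,\qquad D_j=X_{t_{j+1}}-X_{t_j}+\epsilon\int_{t_j}^{t_{j+1}}F_sds .
\]
Let $\Pi$ be the orthogonal projection of $\R^d$ on the span of these vectors. Their limiting Gram matrix is invertible. To see this, pair a null combination first with the $\xi_j$ and then with the increments of $W$. The latter pairing is triangular, with nonzero diagonal for small $\tau$. By \eqref{E:conc}, $\Pi v$ is therefore asymptotic to a fixed linear combination of the $\tilde F_j$ and $D_j$.

Let $\mathbb Q$ be the law of $(S,\xi,X)$ when $SF_s$ is replaced in \eqref{E:rescaled} by $S\tilde F_j$ on $[t_j,t_{j+1})$. By Girsanov's theorem, the true law has relative entropy at most $C\tau d$ with respect to $\mathbb Q$. Under $\mathbb Q$ the likelihood of $S$ given $\mathcal G$ depends only on the numbers $S\tilde F_j\cdot D_j$ and $|S\tilde F_j|^2$. So the conditional law of $S$ is invariant under the rotations that fix the range of $\Pi$ pointwise.

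Let $\tilde v=\varphi(S)\tilde F_j$, where $t_j=t$. Under $\mathbb Q$, given $\mathcal G$, the direction $\omega$ of $(1-\Pi)\tilde v$ is uniform in $\ker\Pi$; we set $\omega=0$ if this vector vanishes. For a $\mathcal G$-measurable $A$ with $\|A\|_\op\le1$ put $\theta=(|A\omega|-2\|A\|_\HS/\sqrt d)_+$. Concentration on the sphere gives $\E_{\mathbb Q}e^{d\theta^2/C}\le2$. By the entropy inequality, $\E\theta^2\le C\tau+C/d$ under the true law. Since $(\tilde F_j,\tilde F_j)$ concentrates below $L+1$, we obtain
\begin{equation}\label{E:iso}
\limsup_{d\to\infty}\Big\{\|A(v-\Pi v)\|_*-4\sqrt L\,\|\varphi(S)\|_\op\|A\|_*\Big\}\le C\sqrt\tau .
\end{equation}
Choose for $A$ the projection on the line spanned by $\E[v-\Pi v|\mathcal G]$. It follows that $\E[v|\cF_T]=\E[v|\mathcal G]$ is asymptotically within $C\sqrt\tau$ of the fixed linear combination, and hence of $\Pi v$. Averaging out the $\xi_j$ and letting $\tau\to0$ proves (1). Then \eqref{E:iso} proves (2).
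\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lloyd}]
Write $\approx$ when the difference tends to zero in $\|\cdot\|_*$ as $d\to\infty$. By Lemma \ref{L:iso}(1), conditional expectations of $\eta^\varphi_t$ and $\zeta^\varphi$ are asymptotically orthogonal projections on the span of $F^\perp$ and $N$. Both vectors, and $N$, are orthogonal to $F^\perp$. So these conditional expectations are asymptotic to integrals $\int g\,dN$ with deterministic $g$. In particular
\[
m_t:=\E[\eta^S_t|\cF_t]\approx\int_0^t\ell(t,s)dN_s,\qquad \E[\zeta^\varphi|\cF_T]\approx\int_0^TQ^{-1}K_\varphi\,dN .
\]
By \eqref{E:cov}, $\int_0^t\ell(t,s)^2ds$ is bounded for $t\le T$.

We now use the innovations method \cite{Ka}. By L\'evy's theorem, $W'_t=(2\epsilon)^{-1/2}(N_t+\int_0^tm_sds)$ is an $\cF_t$-Brownian motion, hence independent of $X_0$. We have $\sqrt{2\epsilon}\int g\,dW'\approx\int(g+\ell^Tg)\,dN$. The operator $1+\ell^T$ is invertible on $L^2[0,T]$, because $\ell$ is a square integrable Volterra kernel. Thus every integral $\int g\,dN$ is asymptotic to a Wiener integral of $W'$ with a scalar integrand independent of $d$. Let $W^0_t$ be the one that corresponds to $g=Q^{-1/2}1_{[0,t]}$. By \eqref{E:cov}, $W^0$ is a standard Brownian motion on $[0,T]$, independent of $X_0$, and
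\begin{equation}\label{E:W0}
\int g\,dN\approx\int Q^{1/2}g\,dW^0,\qquad \E[\zeta^\varphi|\cF_T]\approx\int Q^{-1/2}K_\varphi\,dW^0 .
\end{equation}

Now let $\gamma\to0$, each $\gamma$ having its own sequence $(U_d,\Lambda_d)$. By \eqref{E:gle} and \eqref{E:cov}, $\lim_d\|X_t-X_0\|_*^2\le C(t+t^2)$ with $C$ independent of $\gamma$. Hence the functions $r_1$ are equicontinuous, and along a subsequence $c(z)$ has a limit with positive real part. So $|Z|\le1+1/|c|$ stays bounded for each $z$, and $p_S(z)\to1$ by \eqref{E:h}. The contractions $\mathcal K$ and $\mathcal K^T$ therefore converge weakly to the identity, and hence strongly. Consequently $Q\to2\alpha$ strongly, and \eqref{E:gle} becomes
\[
X_t=X_0-\alpha\int_0^tF(X_s)ds+\sqrt{2\alpha}\,W^0_t+o(1)\qquad\text{in }\|\cdot\|_* .
\]
The solution of this equation without the error term is a reversible Langevin process run at speed $\alpha$. Gronwall's lemma gives the coupling. The sequences were arbitrary, so the estimate is uniform. Since $\alpha\delta=1+\delta$, this is the first assertion. The second follows by integrating the correlation functions, whose tails are controlled by the spectral gap.
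\end{proof}

The rest of this section prepares test vectors for Section \ref{S:var}. From now on $\delta\ge1$, and constants $C$ do not depend on $\delta,\gamma,d$. Put $\rho_U(t)=\la F,P_{|t|}F\ra_*$. Fix $\beta\ge0$ and $t_0>0$, and let $k$ solve $k+\beta\rho_U*k=\rho_U$ on $[0,\infty)$. Define
\begin{equation}\label{E:Y}
\begin{gathered}
w=1+\alpha\beta,\qquad \varphi=\tfrac12\alpha(1+w)\big[(w-S)^{-1}-\tr(w-S)^{-1}\big],\\
B=\nabla P_{t_0}x,\qquad Y=\varphi\,P_{t_0}F-B^T\varphi^TF,\qquad Y_t=Y(X_t).
\end{gathered}
\end{equation}
Note that $\|\varphi\|_\op\le4$. For $t\ge0$ put
\begin{equation}\label{E:chi}
\chi(t)=-\int_0^tk(s)\la P_sB^T,H_{t-s}\ra_*ds,\qquad \chi(-t)=\int_0^tk(s)\la B,H_{t-s}\ra_*ds .
\end{equation}

\begin{proposition}\label{P:tests}
For $t\in\R$ the following hold.
\begin{enumerate}
\item $\la F_0,F_t\ra_*=\rho_U(\alpha t)+o(1)$ and $\|X_t-X_0\|_*^2\le C|t|+o(1)$.
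\item $d^{-1/2}\|y(X_0)\cdot F_t\|\le Ce^{-|t|/L}+o(1)$, uniformly over nonrandom fields with $|y|\le1$.
\item $\|(Y_0,F_t)-\chi(\alpha t)\|=o(1)$ and $\|Y_t-Y_0\|_*^2\le C|t|+o(1)$.
\item The antisymmetric matrix field $\mathsf M=\varphi B-B^T\varphi^T$ satisfies $\|Y-\nabla^*\mathsf M\|\le C$, where $\nabla^*$ acts on rows.
\end{enumerate}
If $\varphi$ is replaced by $\varphi^T$, the same is true with $\chi(t)$ replaced by $\chi(-t)$.
\end{proposition}

\begin{proof}
Part (1) follows from the coupling. So does (2): given $X_0$, the variable $y(X_0)\cdot F(X^0_t)$ has bounded variance and mean $y\cdot P_tF$.

For (3), let $\hat\rho_U$ be the Laplace transform of $\rho_U$. By (1), $c(z)=\hat\rho_U(z/\alpha)/\alpha+o(1)$. By \eqref{E:p},
\[
p_\varphi(z)=\frac{\hat\rho_U}{1+\beta\hat\rho_U}\Big(\frac z\alpha\Big)+o(1),\qquad p_{\tilde\varphi}(z)=o(1).
\]
Both functions are bounded by $C|c|$, and the convergence of $c$ holds in $L^2$ of the line $\re z=1$. Hence $K_\varphi(t)=\alpha k(\alpha t)+o(1)$ and $K_{\tilde\varphi}=o(1)$ in $L^2[0,T]$. With $b=P_{t_0}F$ and $0\le t\le T$, write
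\begin{equation}\label{E:two}
(Y_0,F_t)=\big(b(X_0),\,\eta_t^{\tilde\varphi}+(K_{\tilde\varphi}*F)_t\big)-\big(B(X_0)F_t,\zeta^\varphi\big).
\end{equation}
By Lemma \ref{L:iso}(2) with $A$ of rank one, we may replace $\eta^{\tilde\varphi}_t$ and $\zeta^\varphi$ by their conditional expectations given $\cF_T$. The first of these is asymptotically a Wiener integral independent of $X_0$. So the first term in \eqref{E:two} is $o(1)$. By \eqref{E:W0}, the second inner product is
\[
\Big(B(X_0)F(X^0_{\alpha t}),\ \sqrt{\alpha/2}\int_0^Tk(\alpha s)dW^0_s\Big)+o(1).
\]
Given $X_0$ this concentrates, by the Gaussian Poincar\'e inequality. By martingale representation its conditional mean is $\int_0^{\alpha t}k(s)\tr(B\,P_sH_{\alpha t-s})(X_0)\,ds$. This is a $Cd^{-1/2}$-Lipschitz function of $X_0$ with mean $-\chi(\alpha t)$, so it concentrates too.

For negative times, time reversal exchanges $\varphi$ and $\tilde\varphi$ in \eqref{E:two}. The second term is then $o(1)$. The first gives $\chi$, because $\la b,P_sF\ra_*=\la B,H_s\ra_*$. All moments of $(Y_0,F_t)$ are bounded, so the convergence holds in $L^2$.

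In $Y_t-Y_0$, the only term not controlled by (1) is $(B(X_t)-B(X_0))^T\zeta^\varphi$. Apply Lemma \ref{L:iso}(2) and \eqref{E:W0} with $T=t$. The squared norm of this term is then at most $C\|X_t-X_0\|_*^2+C\int_0^{\alpha t}k^2+o(1)$. This proves (3).

Finally $\nabla^*B=b$, so $(\nabla^*\mathsf M-Y)_i=\sum_{j,l}\varphi_{jl}\,\partial_jB_{li}$. This has mean zero over $O$, since $\varphi$ is traceless. The Poincar\'e inequality on $SO(d)$ gives $\E|\nabla^*\mathsf M-Y|^2\le Cd^{-1}\sum_j\E\|\partial_jB\|_\HS^2\le C$.
\end{proof}

The coupling has an error that is small only compared with $\sqrt d$. We also need one estimate on the scale of the fluctuations. It has to be uniform in $\gamma$, although $\|S\|_\op$ is not.

\begin{lemma}\label{L:cont}
Let $y$ be a nonrandom vector field with $|y|\le1$ and $\|\nabla y\|_\HS\le1$. Then $\|y(X_t)-y(X_0)\|^2\le C\sqrt{|t|}+o(1)$, uniformly in $y$.
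\end{lemma}

\begin{proof}
Let $\vartheta>0$ be small, rounded so that $\vartheta d$ is an even integer. Let $\mathsf P$ project on the orthogonal complement of the $\vartheta d/2$ planes in which $S$ rotates fastest. By Lemma \ref{L:ens}, $\|S\mathsf P\|_\op\le C/\vartheta$ for small $\gamma$ and large $d$. We shall approximate $y$ by a function of $\mathsf Px$.

Let $x\sim\pi$, let $\xi$ be standard Gaussian, and put $s^2=\vartheta\,\pi(|x|^2)/((1-\vartheta)d)$. Define $\hat y(x')=\E[y(x)\,|\,x+s\xi=x']$. The conditional law of $x$ has a potential with Hessian at least $1/(2s^2)$. Its Poincar\'e inequality gives
\[
\|y(x)-\hat y(x+s\xi)\|^2\le C\vartheta,\qquad \|\nabla\hat y\|_\HS\le2 .
\]
For the second bound we used that $\nabla\hat y$ is $s^{-2}$ times the conditional covariance of $y$ and $x$.

We have $\mathsf Px=qx+\sqrt{q(1-q)}\,|x|\,\omega$. Here $\omega$ is a uniform unit vector orthogonal to $x$, and $q$ is an independent beta variable with mean $1-\vartheta$ and variance at most $2\vartheta/d$. Realize $\omega$ as the direction of the part of $\xi$ orthogonal to $x$. Since $|x|$ and $|\xi|$ have bounded variance,
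\[
\Big\|\frac{\mathsf Px}{1-\vartheta}-(x+s'\xi)\Big\|^2\le C\vartheta,\qquad s'=\frac{\sqrt{q(1-q)\pi(|x|^2)/d}}{1-\vartheta}.
\]
The variable $s'$ is independent of $(x,\xi)$, and $\|s'-s\|\le Cd^{-1/2}$. For $s''\le2s$, given $x+s''\xi$, the vector $\xi$ has conditional covariance at most $2$, and its conditional mean is $s''$ times that of $F(x)$. Hence $\|\nabla\hat y(x+s''\xi)\,\xi\|\le C(1+s\sqrt d)$. Integrating in $s''$ from $s$ to $s'$, we conclude that $\tilde y(x)=\hat y(\mathsf Px/(1-\vartheta))$ satisfies $\|y-\tilde y\|^2\le C\vartheta+o(1)$.

Given $\mathsf P$, the law of $S\mathsf P$ is invariant under rotations of the range of $\mathsf P$, and this range contains every $\nabla\tilde y_i$. Therefore $\sum_i\|SF\cdot\nabla\tilde y_i\|^2\le C/\vartheta^2$. Using the energy inequality $2\epsilon\int_0^t\|\nabla e^{s\cL}\tilde y\|^2ds\le1$, we get for $t>0$
\[
\|\tilde y(X_t)-\tilde y(X_0)\|^2=-2\int_0^t\E\la\tilde y,\cL e^{s\cL}\tilde y\ra\,ds\le C\sqrt{\epsilon t}+Ct/\vartheta .
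\]
For small $t$ take $\vartheta=\sqrt t$. For the other values of $t$ the claim is trivial.
\end{proof}

\section{Limiting behavior of the asymptotic variance}\label{S:var}

We now prove Theorem \ref{T:main}. It is enough to treat Lipschitz observables. Indeed, all the variances are quadratic forms bounded by $\sigma_f^2(0)$. If $|f|\le1$, then $\sigma^2_{f-P_tf}(0)\le2t$, and $P_tf$ is Lipschitz by \eqref{E:smooth}.

Suppose that the theorem fails for some $L$ and $\eta$. By the monotonicity in \eqref{E:spectral}, for each $n$ there are $\gamma_n\le1/n$ and infinitely many $d$, each with a pair $(U,f)$, such that
\begin{equation}\label{E:contra}
\E\,\sigma_f^2(\delta S)>\sigma^2_{f,U}+\eta\qquad\text{for all }\delta\le n .
\end{equation}
The pairs $(U,f)$ do not depend on $\delta$. We write $\ilim$ for the limit $d\to\infty$ followed by $n\to\infty$, and $\Lim$ for $\ilim$ followed by $\delta\to\infty$. All three limits are taken along free ultrafilters, so they exist for every bounded family. Bounded families in Hilbert spaces, modulo those whose norm has limit zero, again form a Hilbert space, the ultraproduct.

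Write $\rho_U(t)=\int e^{-\lambda|t|}\nu_U(d\lambda)$. The measure $\nu_U$ lives on $[1/L,\infty)$ and has mass between $1/L$ and $L$. It satisfies $\int\lambda\,d\nu_U\le L^2$ and $\int\lambda^{-1}d\nu_U=\la F,x\ra_*=1$. Let $\nu$ and $\rho$ be the limits of $\nu_U$ and $\rho_U$. Then
\begin{equation}\label{E:rho}
\int_0^\infty\rho\,dt=1,\qquad \frac{C^{-1}}{1+\omega^2}\le\int_\R\rho(t)e^{-i\omega t}dt\le\frac C{1+\omega^2}.
\end{equation}
So $\la a,\rho*a'\ra$ is an equivalent inner product on $H^{-1}(\R)$, and convolution with $\rho$ maps $H^{-1}(\R)$ onto $H^1(\R)$. By Wiener's Tauberian theorem, a bounded continuous function $h$ with $\rho*h=0$ vanishes. From now on $k$ and $\chi$ denote the limits of the functions in \eqref{E:chi}.

Put $u_t=F_t/\sqrt d$, $G=\nabla\Phi$ and $G_t=G(X_t)$, with $\Phi$ as in \eqref{E:poisson}. Note that $\|G\|\le L$. Consider a family of vector processes $V_t$, jointly stationary with $(S,X)$. We call it \emph{regular} if $|V_0|$ has bounded moments of all orders and if, uniformly in $\delta$,
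\[
\lim_{t\to0}\ \ilim\sup_{|s|\le t}\|V_s-V_0\|=0,\qquad \lim_{T\to\infty}\int_{|t|>T}\ilim\|V_0\cdot u_t\|^2dt=0 .
\]
Time shifts preserve regularity. The following lemma says, in a weak form, that $G_0$ lies in the span of the $u_t$.

\begin{lemma}\label{L:golden}
We have $\int_\R\Lim\|G_0\cdot u_t\|^2dt\le2L^2$. For every regular $V$,
\begin{equation}\label{E:golden}
\int_\R\rho(t)\Lim\E[G_0\cdot V_t]\,dt=\int_\R\Lim\E\big[(u_0\cdot V_t)(G_0\cdot u_t)\big]dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $G^*$ be the gradient of the solution of \eqref{E:poisson} with $-S$ in place of $S$. As in \eqref{E:spectral},
\[
\|G-G^*\|^2=\E\int\frac{4\delta^2k^2}{(1+\delta^2k^2)^2}\,m(dk)\le3\,\E\big[\sigma_f^2(\delta S)-\sigma_f^2(2\delta S)\big].
\]
The function $\delta\mapsto\ilim\E\sigma_f^2(\delta S)$ is bounded and monotone. Hence $\Lim\|G-G^*\|=0$.

For gradient fields $G',G''$, possibly depending on $S$, define
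\[
\mathcal B(G',G'')=\frac1d\sum_{i<j}\E\big\la\nabla^*E_{ij}G',(-\cL)^{-1}\nabla^*E_{ij}G''\big\ra .
\]
This form is bounded by $\delta\|G'\|\|G''\|$. Let $\partial_{ij}$ be the derivative in $S$ in the direction $E_{ij}$. Differentiating \eqref{E:poisson} gives
\[
\partial_{ij}\la f,\Phi\ra=\delta\la G^*,E_{ij}G\ra,\qquad \sum_{i<j}\E\,\partial^2_{ij}\la f,\Phi\ra=-2\delta d\,\mathcal B(G^*,G).
\]
On the other hand $\sum_{i<j}(\partial_{ij}\log p)E_{ij}=-(1+\gamma)d\,\Xi$, where $\Xi=2S(1-S^2)^{-1}$ is antisymmetric and has norm at most one. Integration by parts against $p$ yields the exact identity
\begin{equation}\label{E:exact}
\mathcal B(G^*,G)=-\frac{1+\gamma}2\,\E\la G^*-G,\Xi G\ra .
\end{equation}
This holds for the unconditioned law of $S$. All integrands are bounded in terms of $\delta$ and $L$, so the conditioning does not affect $\ilim$. Thus $\Lim\mathcal B(G^*,G)=0$.

Next we bound $\mathcal B$ independently of $\delta$. Truncate the integral $\Phi=\epsilon\int_0^\infty e^{t\cL}f\,dt$, and its adjoint counterpart, so that $G$ and $G^*$ change by at most $\delta^{-2}$ in $L^2$. This affects none of our limits. We may therefore assume that $|G|$ and $|G^*|$ are bounded by a constant depending only on $L,\gamma,\delta$.

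For stationary processes $V,V'$ put
\[
\mathcal R_{V,V'}(t)=\E\big[(u_0\wedge V_0)\cdot(u_t\wedge V'_t)\big]=\E\big[(u_0\cdot u_t)(V_0\cdot V'_t)-(u_0\cdot V'_t)(V_0\cdot u_t)\big].
\]
For a gradient $G'$, the function $\nabla^*E_{ij}G'=F_iG'_j-F_jG'_i$ is centered under $\pi$. Hence $\mathcal B(G',G'')=\int_0^\infty\mathcal R_{G',G''}\,dt$, and the integrand decays like $e^{-\epsilon t/L}$.

By \eqref{E:conc} and Proposition \ref{P:tests}(1), $u_s\cdot u_t$ equals $\rho_U(\alpha(t-s))$ up to two errors. One tends to zero in $L^2$ as $d\to\infty$ at fixed $\gamma$, and the other is uniformly $o(1)$. Convolution with $\rho_U(\alpha\,\cdot)$ has norm at most $2$ on $L^2(\R)$. Since the operator with kernel $u_s\cdot u_t$ on $L^2[-T,T]$ has the same norm as the matrix $\int_{-T}^Tu_tu_t^Tdt$, we obtain
\begin{equation}\label{E:bessel}
\ilim\int_{-T}^T\|V_0\cdot u_t\|^2dt\le2\ilim\|V_0\|^2,\qquad
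\ilim\int_{-T}^T|\mathcal R_{V,V'}|\,dt\le4\ilim\|V_0\|\|V_0'\| .
\end{equation}
This holds for every $T$, whenever $V$ and $V'$ are linear combinations of $G$, $G^*$ and regular processes. The first inequality gives the first claim of the lemma. The second gives $\Lim\mathcal B(G-G^*,G)=0$, and therefore $\Lim\mathcal B(G,G)=0$.

Take $T=\delta^3$. The form
\[
\mathcal B_T(V,V')=\int_{-T}^T\Big(1-\frac{|t|}T\Big)\mathcal R_{V,V'}(t)\,dt=\frac1T\,\E\Big[\int_0^Tu\wedge V\,dt\cdot\int_0^Tu\wedge V'\,dt\Big]
\]
is symmetric and nonnegative. By the exponential decay, $\ilim|\mathcal B_T(G,G)-2\mathcal B(G,G)|\le C/\delta$. For regular $V$, \eqref{E:bessel} shows that $\ilim\mathcal B_T(V,V)$ is bounded. The Cauchy--Schwarz inequality now gives $\Lim\mathcal B_T(G,V)=0$.

It remains to exchange $\Lim$ and the integral. On bounded intervals, $\mathcal R_{G,V}$ is asymptotically equicontinuous, because only $u_t$ and $V_t$ depend on $t$. The tails are uniformly small by the decay of $\rho$, the first bound in \eqref{E:bessel} and the regularity of $V$. This proves \eqref{E:golden}.
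\end{proof}

The next lemma is the only place where Condition \ref{C:nonlin} is used.

\begin{lemma}\label{L:dark}
The functions $\chi$ belong to $H^1(\R)$. If $a\in H^{-1}(\R)$ annihilates $\chi(t)$ and $\chi(-t)$ for all $\beta\ge0$ and $t_0>0$, then $a$ is a multiple of the Dirac mass at $0$.
\end{lemma}

\begin{proof}
\emph{Step 1. The kernels $k$, $\beta\ge0$, span a dense subspace of $L^2(0,\infty)$.} Their Laplace transforms are $\hat\rho/(1+\beta\hat\rho)$, where $\hat\rho(z)=\int(z+\lambda)^{-1}\nu(d\lambda)$. Differentiating at $\beta=0$, we see that their closed span in the Hardy space $H^2$ contains every power $\hat\rho^{\,j}$, $j\ge1$.

The function $\hat\rho$ is injective on the closed right half-plane, including infinity. Indeed,
\[
\hat\rho(z)-\hat\rho(z')=(z'-z)\int\frac{\nu(d\lambda)}{(z+\lambda)(z'+\lambda)} .
\]
If the imaginary parts of $z$ and $z'$ have the same strict sign, the imaginary part of the integrand has a fixed strict sign. Otherwise its real part is positive. By Mergelyan's theorem, the polynomials in $\hat\rho$ are uniformly dense in the algebra $\mathcal A$ of holomorphic functions that are continuous on the compactified half-plane. Since $(1+z)\hat\rho$ is invertible in $\mathcal A$, the closed span contains $\mathcal A/(1+z)$, which is dense in $H^2$.

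\emph{Step 2. Reformulation.} Let $\mathcal E=L^2(\lambda\,\nu(d\lambda))$. For $q$ in the span of the functions $e^{-t\lambda}$ and $e^{-t\lambda}/\lambda$, $t>0$, put $\psi_q=q(-\cL_0)F$ and $B_q=\nabla\psi_q$. Then $\Lim\|B_q\|_*=\|q\|_{\mathcal E}$. So both maps extend to $\mathcal E$, with values in the ultraproducts for $\|\cdot\|_*$, and $\psi_1=F$. The field $H_t$ corresponds to $e^{-t\lambda}$. The fields $B$ of \eqref{E:Y} correspond to the functions $e^{-t_0\lambda}/\lambda$, which span a dense subspace of $\mathcal E$.

Let $\mathsf e_\lambda(t)=e^{-\lambda t}1_{t>0}$. The map $g\mapsto g*\mathsf e_\lambda$ is bounded from $L^2(0,\infty)$ to $H^1(\R)$, uniformly in $\lambda\ge1/L$. Projecting $P_sB^T$ and $B$ on the image of $\mathcal E$, we see that each half of $\chi$ has the form $\int g_\lambda*\mathsf e_\lambda\,\lambda\,\nu(d\lambda)$, with $\int\|g_\lambda\|_{L^2}^2\lambda\,\nu(d\lambda)<\infty$. Hence $\chi\in H^1(\R)$.

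Write $a^\pm(t)=a(\pm t)$. By the same bound there are $q^\pm\in L^2((0,\infty);\mathcal E)$ such that $\la a^\pm,g*\mathsf e_\lambda\ra=\int g(s)q_s^\pm(\lambda)\,ds$. With this notation
\[
\la a,\chi\ra=\int_0^\infty k(s)\Big[\la B,B_{q_s^-}\ra_*-\la B^T,P_sB_{q_s^+}\ra_*\Big]ds .
\]

\emph{Step 3. The fields $B_{q_s^\pm}$ are constant.} By Step 1, for almost every $s$ the bracket vanishes for all $B=B_q$, $q\in\mathcal E$. Taking $q=q_s^-$ gives $\|B_{q_s^-}\|_*\le\|P_sB_{q_s^+}\|_*$. The functions $\chi(-t)$ give the same inequality with the signs exchanged. Since $P_s$ is a contraction, it must preserve the norms of both fields. By the spectral gap, both are constant matrices in the ultraproduct.

\emph{Step 4. Conclusion.} For $g\in C_c^\infty(0,\infty)$ put $q[g](\lambda)=\la a,g*\mathsf e_\lambda\ra$. This is a continuous function of $\lambda$, bounded by $C\|g\|_{L^2}$, and
\begin{equation}\label{E:q}
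\lambda\,q[g]=\la a,g\ra-q[g'] .
\end{equation}
By Step 3, $B_{q[g]}$ is a constant matrix $A[g]$. The Poincar\'e inequality gives $\psi_{q[g]}=A[g]x=(-\cL_0)^{-1}A[g]F$. Comparing with \eqref{E:q}, we see that $(-\cL_0)^{-1}$ annihilates
\[
\big(A[g]-\la a,g\ra\big)F+A[g']x .
\]
The Jacobian of this field is bounded in $\|\cdot\|_*$. By interpolation, the field itself is zero.

Let $J$ now be the inverse of the covariance matrix of $\pi$, and write $F=Jx+F^{\rm nl}$. Then $\pi(F^{\rm nl}x^T)=0$, so the linear and nonlinear parts vanish separately:
\begin{equation}\label{E:A}
A[g']+A[g]J=\la a,g\ra J,\qquad \big(A[g]-\la a,g\ra\big)F^{\rm nl}=0 .
\end{equation}
By \eqref{E:q}, the matrices $Jq[g](J)$ also solve the first equation. The difference $D[g]$ of the two solutions satisfies $D[g(\cdot-t)]=D[g]e^{tJ}$ for $t\ge0$. The left side is bounded in $t$ and $J\ge1/L$, so $D=0$. The second equation in \eqref{E:A} therefore reads $q[g'](J)F^{\rm nl}=0$.

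The limiting spectral measure of $J$ at $F^{\rm nl}$ lives on $[1/L,L]$. By Condition \ref{C:nonlin} it has mass at least $1/L$. If $\lambda_0$ is a point of its support, then $q[g'](\lambda_0)=0$ for all $g$. Taking $g=h'+\lambda_0h$ gives $\la a,h'\ra=0$ for all $h\in C_c^\infty(0,\infty)$. So $a$ is constant on $(0,\infty)$, and the constant is zero because $a\in H^{-1}$. The same argument applies on $(-\infty,0)$. An element of $H^{-1}(\R)$ supported at the origin is a multiple of the Dirac mass.
\end{proof}

By a \emph{test field} we mean a family of nonrandom vector fields $y$ for which $|y|$ and $\|\nabla y\|_\HS$ are uniformly bounded. By Lemma \ref{L:cont} and Proposition \ref{P:tests}(2), the process $y(X_t)$ is regular.

\begin{lemma}\label{L:parallel}
For every test field $y$,
\[
\Lim\E\Big[\Big(G_0-\frac{G_0\cdot u_0}{\rho(0)}\,u_0\Big)\cdot y(X_0)\Big]=0 .
\]
\end{lemma}

\begin{proof}
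Fix $s\in\R$. Put $\theta_t=u_t\cdot y(X_{t+s})$ and $\Theta(t)=\Lim\E[\theta_0\,G_0\cdot u_t]$. The products $u_t\cdot u_{t'}$ concentrate, so
\[
\Big|\sum_jb_j\Theta(t_j)\Big|^2\le C\sum_{i,j}b_ib_j\rho(t_i-t_j).
\]
Hence $\Theta=\rho*a$ for some $a\in H^{-1}(\R)$. We show that $a$ satisfies the hypothesis of Lemma \ref{L:dark}.

Let $Y$ and $\mathsf M$ be as in Proposition \ref{P:tests}, and let $\bar\theta(X_0)=\E[\theta_0|X_0,S]$. For fixed $\gamma$ and $\delta$, the norms $\|\bar\theta\|$ and $\|\nabla\bar\theta\|$ are bounded in $d$. So is $|G|$, after the truncation made above. Since $\mathsf M$ is antisymmetric and $G$ is a gradient,
\[
\E[\bar\theta\,G\cdot\nabla^*\mathsf M]=\E[G\cdot\mathsf M\nabla\bar\theta],
\]
and this is bounded in $d$. With Proposition \ref{P:tests}(4) we get
\begin{equation}\label{E:curl}
\Lim d^{-1/2}\,\E[\theta_0\,G_0\cdot Y_0]=0 .
\end{equation}

Write $\chi=\rho*b$ with $b\in H^{-1}$. Choose finitely supported measures $b_l\to b$ in $H^{-1}$, and put
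\[
V^l_t=\theta_t\Big(d^{-1/2}Y_t-\int u_{t+t'}\,b_l(dt')\Big),\qquad h_l(t)=\Lim\E[G_0\cdot V^l_t].
\]
By Proposition \ref{P:tests}, $V^l$ is regular and $\Lim\|V^l_0\cdot u_t\|\le C|\chi(t)-\rho*b_l(t)|$. Lemma \ref{L:golden}, applied to the time shifts of $V^l$, gives
\[
\sup|\rho*h_l|\le C\|\chi-\rho*b_l\|_{L^2}\longrightarrow0 .
\]
The functions $h_l$ are bounded and continuous, and $\sup|h_l-h_{l'}|\le C\|b_l-b_{l'}\|_{H^{-1}}$. Their uniform limit $h$ satisfies $\rho*h=0$, so $h=0$. By \eqref{E:curl}, $h(0)=-\la b,\Theta\ra=-\la a,\chi\ra$. Thus $a$ annihilates $\chi$. Using $\varphi^T$, we see that it also annihilates $\chi(-t)$.

Lemma \ref{L:dark} now gives $\Theta(t)=\Theta(0)\rho(t)/\rho(0)$. In other words, for all $s$ and $t$,
\[
\Lim\E\big[(u_0\cdot y(X_s))(G_0\cdot u_t)\big]=\frac{\rho(t)}{\rho(0)}\Lim\E\big[(u_0\cdot y(X_s))(G_0\cdot u_0)\big].
\]
Insert this in \eqref{E:golden} for the time shifts of $y(X_t)$. We find that convolution with $\rho$ annihilates the bounded continuous function
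\[
t\mapsto\Lim\E\Big[\Big(G_0-\frac{G_0\cdot u_0}{\rho(0)}\,u_0\Big)\cdot y(X_t)\Big].
\]
This function is therefore zero, and we evaluate it at $t=0$.
\end{proof}

The last step involves no dynamics. It passes from a gradient parallel to $\nabla U$ to a function of $U$. Put
\[
e=\frac F{\max(|F|,\|F\|)},\qquad \xi=\frac{U-\pi(U)}{\|F\|},\qquad v^\perp=v-(v\cdot e)e .
\]
Then $|e|\le1$, $\|\nabla e\|_\op\le Cd^{-1/2}$ and $\|\xi\|^2\le L$. Moreover $|\nabla\xi-e|$ and $1-|e|$ tend to zero in every $L^p(\pi)$.

\begin{lemma}\label{L:level}
Let $g$ be a bounded family in $H^1(\pi)$ such that $\Lim\la(\nabla g)^\perp,y\ra=0$ for all test fields $y$. Then $\Lim\la f,g\ra^2\le\frac12\Lim\sigma^2_{f,U}\|\nabla g\|^2$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to a strong statement.} Consider the ultraproduct of the centered functions with the Dirichlet norm. Project $g$ on the closure of the families $g'$ for which $\|\cL_0g'\|$ is bounded. The remainder is orthogonal to $\cL_0^{-1}h$ for every centered family $h$ bounded in $L^2$, so it tends to zero in $L^2$. By \eqref{E:bochner}, $\nabla^*(y^\perp)$ is bounded in $L^2$. Hence the projection preserves the hypothesis and the value of $\Lim\la f,g\ra$, and it does not increase the Dirichlet norm.

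By \eqref{E:bochner} again, we may thus assume that $\nabla g$ is a limit of vector fields bounded in $H^1(\pi)$. The same is then true of $v=(\nabla g)^\perp$, so $\Lim\|P_tv-v\|\to0$ as $t\to0$. By \eqref{E:smooth}, $P_t(v/|v|)$ is a test field. It follows that $\Lim\pi(|v|)=0$. Hence $(\nabla g)^\perp\to0$ in $L^p$ for every $p<2$.

\emph{Step 2. Motion across the level sets.} For bounded $\tau$ and large $d$, the map $T_\tau x=x+\tau e(x)$ is bi-Lipschitz. Its Jacobian with respect to $\pi$ is $\exp(-\tau\nabla^*e+O(\tau^2))$, because $\|\nabla e\|_\HS$ is bounded. This Jacobian has integral one for every $\tau$, so all exponential moments of $\nabla^*e$ are bounded. By H\"older's inequality,
\begin{equation}\label{E:holder}
\|h\circ T_\tau\|_{L^p}\le C(p,p',\tau)\|h\|_{L^{p'}},\qquad p<p' .
\end{equation}

Let $h=\arctan g$ and $h_s(x)=h(T_{s-\xi(x)}x)$. With $\tau=s-\xi(x)$,
\[
\nabla h_s(x)=\big(I-\nabla\xi\,e^T+\tau\nabla e^T\big)(x)\,\nabla h(T_\tau x).
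\]
Up to terms that tend to zero, this equals $(\nabla h)^\perp(T_\tau x)$. By Step 1 and \eqref{E:holder}, for all $R$ and $R'$,
\[
\Lim\int_{-R}^R\pi\big(1_{\{|\xi|\le2R'\}}|\nabla h_s|\big)\,ds=0 .
\]
Multiply $h_s$ by a cutoff function of $\xi/R'$. This changes it by $O(1/R')$ in $L^1$, and it adds $O(1/R')$ to the $L^1$ norm of the gradient. As in \cite{Le}, \eqref{E:smooth} and duality give, for bounded $h'$ and $t\ge1$,
\[
\|h'-\pi(h')\|_{L^1}\le Ct\|\nabla h'\|_{L^1}+e^{-t/L}\|h'\|_\infty .
\]
Letting $R'\to\infty$ and then $t\to\infty$, we obtain $\Lim\int_{-R}^R\|h_s-\pi(h_s)\|_{L^1}ds=0$.

Now $h(T_\tau x)=h_{\xi(x)+\tau}(x)$. So, on $\R^d\times[-1,1]$, the function $g(T_\tau x)$ is asymptotically equal in measure to a function of $(\xi(x),\tau)$. By \eqref{E:holder} it is uniformly integrable, and the same holds in $L^1$. Integrate against the derivative of a mollifier $\varpi$. It follows that
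\[
\int\varpi(\tau)\,e(x)\cdot\nabla g(T_\tau x)\,d\tau
\]
is asymptotically a function of $\xi$ in $L^1$. By \eqref{E:holder}, $\|v'\circ T_\tau-v'\|_{L^1}\le C|\tau|\|\nabla v'\|$ for every vector field $v'$. By Step 1 we may therefore let $\varpi$ shrink to a point. We conclude that $e\cdot\nabla g$ is asymptotically a function of $\xi$ in $L^1$.

\emph{Step 3. The variance.} Since $f$ is Lipschitz, \eqref{E:smooth} and the spectral gap show that $\nabla\Phi_0=\nabla\int_0^\infty P_tf\,dt$ is uniformly approximated in $L^2$ by bounded fields. The same is true of $j(\xi)=\E_\pi[e\cdot\nabla\Phi_0\,|\,\xi]$. Steps 1 and 2 then give
\[
\Lim\la f,g\ra=\Lim\la\nabla\Phi_0,\nabla g\ra=\Lim\la j(\xi),e\cdot\nabla g\ra .
\]
Thus $\Lim\la f,g\ra^2\le\Lim\|j(\xi)\|^2\|\nabla g\|^2$. In the definition of $\sigma^2_{f,U}$, take the function of $\xi$ whose derivative is $j$ truncated at $\pm R$. Letting $R\to\infty$ gives $\Lim\sigma^2_{f,U}\ge2\Lim\|j(\xi)\|^2$.
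\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\Sigma=\frac12\Lim\E\sigma_f^2(\delta S)$, and let $g$ be the average over $S$ of the centered solution $\Phi$. Then $\Lim\la f,g\ra=\Sigma$, and $\Lim\|\nabla g\|^2\le\Sigma$ by Jensen's inequality. By Lemma \ref{L:parallel}, $g$ satisfies the hypothesis of Lemma \ref{L:level}. Hence $2\Sigma\le\Lim\sigma^2_{f,U}$, which contradicts \eqref{E:contra}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:res}]
The space $\mathcal H_\Gamma$ is stable under truncation, so $|zu|\le1$. The observable $f'=f-zu$ is centered and bounded by $2$, and $u$ attains the supremum that defines $\sigma^2_{f',\Gamma}$. Let $\Phi$ solve \eqref{E:poisson} for $f'$, with $\pi(\Phi)=\pi(u)$. By \eqref{E:pyth}, Theorem \ref{T:main} and the Poincar\'e inequality, $\E\|\Phi-u\|^2\le2L\eta$. Since $(z-\cL_{\delta S})\Phi=f+z(\Phi-u)$, we have $\|(z-\cL_{\delta S})^{-1}f-u\|\le2\|\Phi-u\|$.
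\end{proof}

\section{Examples}\label{S:ex}

Our first example is the product potential $U(x)=\sum_iU_1(x_i)$. Assume that $U_1''$ and $U_1'''$ are bounded, that $U_1$ is uniformly convex outside a compact set, and that $U_1$ is not quadratic. It may have several wells. Conditions \ref{C:reg} and \ref{C:nonlin} hold with $L$ independent of $d$.

Let $f=d^{-1/2}\sum_if_1(x_i)$, with $f_1$ Lipschitz and centered under the marginal $\pi_1$. Linear functions of $U$ give a lower bound for $\sigma^2_{f,U}$. The Cauchy--Schwarz inequality gives the upper bound $2\|\nabla\Phi_0\cdot F/|F|\|^2$. By the law of large numbers the two bounds have the same limit. Thus, as $d\to\infty$, $\gamma\to0$ and $\delta\to\infty$ in this order,
\[
\E\,\sigma_f^2(\delta S)\longrightarrow\frac{2\operatorname{Cov}_{\pi_1}(f_1,U_1)^2}{\pi_1\big((U_1')^2\big)} .
\]
Only the part of the observable that is correlated with the energy contributes. For the local observable $f=f_1(x_1)$ the upper bound tends to zero, and so does the variance.

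The second example shows that Condition \ref{C:nonlin} cannot be dropped. Let $d$ be even and $U=\frac12x\cdot Hx$, where $H$ has the eigenvalues $h_1=1$ and $h_2=4$, each with multiplicity $d/2$. Write $y=H^{1/2}x=(y_1,y_2)$ and take $f=|y_1|-|y_2|$. This observable is Lipschitz, and $\sigma^2_{f,\Gamma}=0$ by symmetry.

Put $A=H^{1/2}SH^{1/2}$. Then $g=d^{-1/2}\,y\cdot(1-A^2)^{-1}y$ is a first integral of the drift, and $\|\nabla g\|^2\le16$. Let $\tr_i$ be the normalized trace over the $i$th eigenspace of $H$. Theorem \ref{T:lloyd} gives
\[
\E\tr_ie^{-t(\epsilon H+A)}=e^{-(1+\epsilon)h_it}+o(1).
\]
Since $\|e^{-t(\epsilon H+A)}-e^{-tA}\|_\op\le4\epsilon t$, the same holds for $\epsilon=0$. Integrate against $e^{-t}$, and note that $(1-A^2)^{-1}$ is the symmetric part of $(1+A)^{-1}$. We get $\E\tr_i(1-A^2)^{-1}=(1+h_i)^{-1}+o(1)$. A Gaussian computation then yields
\[
\E\la f,g\ra=d^{-1/2}\,\pi(|y_1|)\,\E(\tr_1-\tr_2)(1-A^2)^{-1}=\frac3{10\sqrt2}+o(1).
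\]
By \eqref{E:pyth}, $\sigma_f^2(\delta S)\ge2\la f,g\ra^2/\|\nabla g\|^2$. Hence, for small $\gamma$ and large $d$, we have $\E\sigma_f^2(\delta S)\ge1/200$ for every $\delta$. The quadratic first integrals of the linear flow keep the variance away from its graph value.

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, {\em Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BvR} F. Barret and M.-K. von Renesse, Averaging principle for diffusion processes via Dirichlet forms, {\em Potential Analysis}, Vol. 41, (2014).

\bibitem{BG} G. Ben Arous and A. Guionnet, Large deviations for Langevin spin glass dynamics, {\em Probability Theory and Related Fields}, Vol. 102, (1995).

\bibitem{DLP} A. B. Duncan, T. Leli\`evre and G. A. Pavliotis, Variance reduction using nonreversible Langevin samplers, {\em Journal of Statistical Physics}, Vol. 163, (2016).

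\bibitem{FMWW} Z. Fan, T. Misiakiewicz, L. Wang and G. G. Wen, Dynamical mean-field limit and replica-symmetric free energy for the orthogonally-invariant SK model, arXiv:2607.10102, 2026.

\bibitem{FKM} G. W. Ford, M. Kac and P. Mazur, Statistical mechanics of assemblies of coupled oscillators, {\em Journal of Mathematical Physics}, Vol. 6, (1965).

\bibitem{FW} M. I. Freidlin and M. Weber, Random perturbations of dynamical systems and diffusion processes with conservation laws, {\em Probability Theory and Related Fields}, Vol. 128, (2004).

\bibitem{GBSvW} F. Ghimenti, L. Berthier, G. Szamel and F. van Wijland, Transverse forces and glassy liquids in infinite dimensions, arXiv:2402.10856, 2024.

\bibitem{GvW} F. Ghimenti and F. van Wijland, Accelerating, to some extent, the $p$-spin dynamics, {\em Physical Review E}, Vol. 105, (2022).

\bibitem{Hua} L. K. Hua, {\em Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, American Mathematical Society, 1963.

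\bibitem{HHS} C.-R. Hwang, S.-Y. Hwang-Ma and S.-J. Sheu, Accelerating diffusions, {\em Annals of Applied Probability}, Vol. 15, (2005).

\bibitem{HNW} C.-R. Hwang, R. Normand and S.-J. Wu, Variance reduction for diffusions, {\em Stochastic Processes and their Applications}, Vol. 125, (2015).

\bibitem{JP} V. Jak\v si\'c and C.-A. Pillet, On a model for quantum friction II. Fermi's golden rule and dynamics at positive temperature, {\em Communications in Mathematical Physics}, Vol. 176, (1996).

\bibitem{Ka} T. Kailath, An innovations approach to least-squares estimation, Part I, {\em IEEE Transactions on Automatic Control}, Vol. 13, (1968).

\bibitem{Le} M. Ledoux, A simple analytic proof of an inequality by P. Buser, {\em Proceedings of the American Mathematical Society}, Vol. 121, (1994).

\bibitem{LNP} T. Leli\`evre, F. Nier and G. A. Pavliotis, Optimal non-reversible linear drift for the convergence to equilibrium of a diffusion, {\em Journal of Statistical Physics}, Vol. 152, (2013).

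\bibitem{Ll} P. Lloyd, Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states, {\em Journal of Physics C}, Vol. 2, (1969).

\bibitem{MM} L. Markus and K. R. Meyer, Generic Hamiltonian dynamical systems are neither integrable nor ergodic, {\em Memoirs of the American Mathematical Society}, No. 144, 1974.

\bibitem{PV} L. Pastur and V. Vasilchuk, On the law of addition of random matrices, {\em Communications in Mathematical Physics}, Vol. 214, (2000).

\bibitem{RS1} L. Rey-Bellet and K. Spiliopoulos, Irreversible Langevin samplers and variance reduction: a large deviations approach, {\em Nonlinearity}, Vol. 28, (2015).

\bibitem{RS2} L. Rey-Bellet and K. Spiliopoulos, Variance reduction for irreversible Langevin samplers and diffusion on graphs, {\em Electronic Communications in Probability}, Vol. 20, (2015); arXiv:1410.0255.

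\bibitem{We} A. Weinstein, Normal modes for nonlinear Hamiltonian systems, {\em Inventiones Mathematicae}, Vol. 20, (1973).

\bibitem{ZMSZ} Q. J. Zhu, Y. Marzouk, K. Spiliopoulos and B. Zhang, Optimizing irreversible perturbations of the unadjusted Langevin algorithm, arXiv:2606.05324, 2026.

\end{thebibliography}
\end{document}
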